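\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[letterpaper,margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\mE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\begin{abstract}
We study $H=\Delta^2+V$ on $\R^3$, where $V$ is the sum of a potential with one finite moment and a smooth tail satisfying a virial condition. For nonnegative tails, which may decay like an arbitrarily small power of $|x|$, we show that $e^{-itH}P_{ac}(H)$ decays like $|t|^{-5/4}$ between linearly weighted $L^1$ and $L^\infty$ spaces when zero is regular. Embedded eigenvalues are allowed. If the tail decays more slowly than $|x|^{-4}$, no spectral assumption is needed. For tails bounded below by $-a|x|^{-4}$ we obtain the optimal rate and weights for every $a$ below the Rellich constant $9/16$. The rate is integrable at infinity throughout this range.
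\end{abstract}

\title[Fourth order Schr\"odinger with slowly decaying potentials]{Time integrable dispersive estimates for the fourth order Schr\"odinger equation in three dimensions with long range and critical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This paper concerns the large time behavior of solutions to
$$
i\psi_t=H\psi,\qquad H=\Delta^2+V,\qquad x\in\R^3,
$$
with a real potential $V$. The free evolution maps $L^1$ to $L^\infty$ with norm $O(|t|^{-3/4})$, \cite{BKS}. Weights do not improve this rate, because the constant function is a zero energy resonance. Goldberg and Green \cite{GG} proved that removing the resonance gives
\begin{equation}\label{eq:GG}
\|e^{-itH}P_{ac}(H)f\|_{L^{\infty,-1}}\les |t|^{-\frac54}\|f\|_{L^{1,1}},\qquad |t|\ge1.
\end{equation}
Here $L^{p,\sigma}=\{f:\la x\ra^\sigma f\in L^p(\R^3)\}$ and $\la x\ra=(1+|x|^2)^{1/2}$. They assume that $|V|\les\la x\ra^{-\beta}$ with $\beta>7$, that there are no embedded eigenvalues, and that zero is regular, meaning that $H\psi=0$ has no nonzero bounded solution.

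We show that \eqref{eq:GG} persists for repulsive potentials with any power decay, and we determine what replaces it for attractive potentials of critical size. Our standing assumption is that $V=U+W$, where $U$ and $W$ are real, $W$ is smooth, and
\begin{gather}
\int_{\R^3}\la x\ra|U(x)|\,dx<\infty,\label{eq:U}\\
|\partial^\alpha W(x)|\le C_\alpha|x|^{-|\alpha|}\big(|W(x)|+|x|^{-4}\big)\quad\text{for large }|x|\text{ and all }\alpha,\label{eq:W1}\\
x\cdot\nabla W(x)\le-\mu|W(x)|+b|x|^{-4}\quad\text{for large }|x|,\label{eq:W2}
\end{gather}
with some $0<\mu\le1$ and $0\le b<\frac94$. The operator $H$ is defined by its quadratic form on $H^2(\R^3)$.

\begin{theorem}\label{thm:rep}
Assume \eqref{eq:U}--\eqref{eq:W2} and that $W\ge0$ for large $|x|$. If zero is regular, then \eqref{eq:GG} holds. If $|x|^4W(x)\to\infty$ as $|x|\to\infty$, then \eqref{eq:GG} holds without any spectral assumption.
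\end{theorem}

For example, \eqref{eq:GG} holds for $V=Z|x|^{-1}+U$ and for $V=Z\la x\ra^{-\beta}+U$, for all $Z>0$, $0<\beta<4$ and real $U\in L^{1,1}$. The case $W=0$ contains \cite[Theorem~1.1]{GG}, with $\beta>4$ in place of $\beta>7$ and with embedded eigenvalues allowed.

An attractive tail of size $|x|^{-4}$ changes the rate. For $0\le a<\frac9{16}$ put
$$
s=s(a)=\frac12+\sqrt{\frac54-\sqrt{1+a}}.
$$
This exponent decreases from $1$ to $\frac12$ as $a$ increases to $\frac9{16}$, the constant in Rellich's inequality on $\R^3\setminus\{0\}$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:U}--\eqref{eq:W2} and that $W\ge-a|x|^{-4}$ for large $|x|$, where $0\le a<\frac9{16}$. Suppose that every solution of $H\psi=0$ with $|\psi|\les\la x\ra^{1-s}$ belongs to $L^{1,s}$, as is the case if zero is the only such solution. Then
$$
\|e^{-itH}P_{ac}(H)f\|_{L^{\infty,-s}}\les|t|^{-\frac34-\frac s2}\|f\|_{L^{1,s}},\qquad t\ne0.
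$$
\end{theorem}

Since $s>\frac12$, this decay is always integrable at infinity. The next theorem shows that the rate and the weights are optimal, that the moment in \eqref{eq:U} cannot be lowered, and that positivity is no substitute for \eqref{eq:W2}.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[i)]
\item For $0\le a<\frac9{16}$ there is a potential as in Theorem~\ref{thm:main}, equal to $-a|x|^{-4}$ for large $|x|$, and a function $\psi$ with $|x|^{-s}\psi(x)\to1$ at infinity, such that
$$
\limsup_{t\to\infty}t^{\frac34+\frac s2}|(e^{-itH}P_{ac}(H)f,f)|\gtrsim\Big|\int\psi f\,dx\Big|^2,\qquad f\in C_c^\infty.
$$
\item Let $\varrho\ge0$ be continuous with $\varrho(r)=o(r)$ as $r\to\infty$. There is a smooth $V=o(|x|^{-4})$ with $\int\varrho(|x|)|V|\,dx<\infty$ such that $H$ is purely absolutely continuous, zero is regular, and \eqref{eq:GG} fails.
\item For $0<\beta<4$ there is a positive $V\approx\la x\ra^{-\beta}$ satisfying \eqref{eq:U} and \eqref{eq:W1} for which $\|e^{-itH}P_{ac}(H)\|_{L^{1,N}\to L^{\infty,-N}}$ is not $O(t^{-\eps})$ as $t\to\infty$, for any $N,\eps>0$.
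\end{enumerate}
\end{theorem}

The free operator shows that Theorem~\ref{thm:main} needs some hypothesis at zero energy. We do not claim that ours is necessary. We also do not treat the endpoint $a=\frac9{16}$ or the resonant expansion of \cite[Theorem~1.2]{GG}.

The unweighted estimate in three dimensions is due to Erdo\u gan, Green and Toprak \cite{EGT}, with $\beta>5$ in the regular case. Later work includes pointwise kernel bounds in low odd dimensions \cite{CHHZ}, scaling critical classes for $(-\Delta)^m+V$ in dimensions $2m<n<4m$ \cite{EGG}, and weighted bounds in two dimensions \cite{WY}. All of these perturb from the free operator and do not reach the tails considered here. For $-\Delta+V$, slowly decaying positive potentials were studied by Yafaev \cite{Yaf} and Nakamura \cite{Nak}, and Mizutani \cite{Miz} proved Strichartz estimates under conditions on which \eqref{eq:W1} and \eqref{eq:W2} are modeled. Decay rates that depend on a coupling constant are known for inverse square potentials, see \cite{FFFP}.

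We perturb from $L=\Delta^2+W$, after adding a large bump to $W$. The exponent $s$ comes from a weighted positivity inequality for $\Delta^2$, which adapts the method of Mayboroda and Maz'ya \cite{MM}. The evolution of $L$ is controlled uniformly in the energy by the minimal velocity bound of Hunziker, Sigal and Soffer \cite{HSS} and a Hamilton--Jacobi modifier of the kind used by H\"ormander \cite{Hor}. We then restore $U$ by a local version of the Wiener algebra argument of Beceanu and Goldberg \cite{BG}. Eigenvalues are moved away by adding an eigenprojection, a device of Agmon, Herbst and Skibsted \cite{AHS}.

We use the following notation. The $L^2$ norm is $\|\cdot\|$, and $(f,g)=\int f\bar g$, $\la f,g\ra=\int fg$. We set $B_r=\{|x|<r\}$, $D=-i\nabla$ and $A=\frac12(x\cdot D+D\cdot x)$. The cut-off $\chi$ is smooth and radial, with $\one_{B_1}\le\chi\le\one_{B_2}$. Unless otherwise stated $\phi\in C_c^\infty((0,\infty))$ is real, and $\wt\phi$ is a function of the same kind equal to one near $\supp\phi$. The letter $N$ denotes an even integer and $\lambda$ ranges over $2^{\mathbb Z}$. Constants may depend on $V,\phi,N$, but not on $\lambda$. Finally,
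$$
n(x,y)=\min\big(\la x\ra^s\la y\ra^{1-s},\ \la x\ra^{1-s}\la y\ra^s\big).
$$

Section~\ref{sec:ref} constructs $L$ and Section~\ref{sec:evol} estimates its evolution. Section~\ref{sec:low} treats the low energy part of $e^{-itH}$. Section~\ref{sec:high} treats the remaining energies and finishes the proofs of Theorems~\ref{thm:rep} and \ref{thm:main}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}.

\section{The Reference Operator}\label{sec:ref}

In this section we modify $W$ on a compact set and prove localization estimates for functions of $\Delta^2+W$. We begin with a weighted Rellich inequality.

\begin{lemma}\label{lem:rellich}
Let $0\le a<\frac9{16}$. There are $c,\kappa>0$ with the following property. For every $1\le r\le\infty$ there is a smooth $\Omega$ with bounded derivatives, with $\Omega=1$ on $B_r$ and $0<\Omega\les\min(1,r/\la x\ra)^{2s-1}$, such that all real $u\in H^2$ satisfy
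$$
\int\Delta u\,\Delta(\Omega u)-a\int_{|x|>1}\frac{\Omega u^2}{|x|^4}+\kappa\int_{B_1}|x|^2u^2
\ge c\sup_{B_r}\frac{u^2}{\la x\ra}+c\int_{B_r}\Big(|\Delta u|^2+\frac{u^2}{\la x\ra^4}\Big).
$$
\end{lemma}

\begin{proof}
Let $p(h)=h^4-\frac52h^2+\frac9{16}$ and $\sigma=s-\frac12\in(0,\frac12]$, so that $p(\sigma)=a$. Fix a smooth nonincreasing $\eta$ with $\eta(\tau)=1$ for $\tau\le0$ and $\eta(\tau)=e^{-\tau}$ for $\tau\ge1$. With $\tau=\log|x|$ and a small $\eps>0$, define
$$
h(\tau)=\sigma-\sigma\eta(\eps(\tau-\log r)),\qquad\Phi(\tau)=\int_{-\infty}^\tau h,\qquad\Omega=e^{-2\Phi}.
$$
Then $\Phi=\sigma(\tau-\log r)_++O(1)$, which gives the bound on $\Omega$.

First let $u\in C_c^\infty(\R^3\setminus\{0\})$ and write $u=|x|^{1/2}v$. Then
$$
\Delta^2u=|x|^{-\frac72}\big[\partial_\tau^4-(2\Lambda+\tfrac52)\partial_\tau^2+(\Lambda-\tfrac34)^2\big]v,\qquad\Lambda=-\Delta_{S^2}.
$$
Put $v=e^\Phi w$ and expand in spherical harmonics, so that $\Lambda\in\{0,2,6,\dots\}$. Conjugation by $e^\Phi$ replaces $\partial_\tau$ with $\partial_\tau+h$. After integration by parts, each harmonic contributes
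$$
\int w''^2+\big(2\Lambda+\tfrac52-6h^2\big)w'^2+\Big[p(h)-a+\Lambda\big(\Lambda-\tfrac32-2h^2\big)+2(h^2)''-h'^2\Big]w^2\,d\tau
$$
to $I(u)=\int\Delta u\,\Delta(\Omega u)-a\int\Omega u^2|x|^{-4}$. Since $0\le h\le\sigma\le\frac12$, we have
$$
\tfrac52-6h^2\ge1,\qquad\Lambda(\Lambda-\tfrac32-2h^2)\ge0,\qquad p(h)-a\ge2\sigma(\sigma-h).
$$
Also $|h'|+|h''|\les\eps(\sigma-h)$. Thus the integrand is nonnegative for small $\eps$. For $\tau\le\log r$ we have $h=0$, so $I(u)$ controls the squared $H^2$ norm of $v$ on $(-\infty,\log r)\times S^2$. Sobolev embedding on this cylinder gives
$$
I(u)\gtrsim\mathcal M(u):=\sup_{B_r}\frac{u^2}{|x|}+\int_{B_r}\big(|\Delta u|^2+|x|^{-4}u^2\big).
$$
By density this holds for all $u\in H^2$ with $u(0)=0$.

In general write $u=u_1+u(0)\chi(2x)$. The first two terms in the statement add up to at least $c\mathcal M(u_1)-Cu(0)^2$. For $|x|<\frac12$ we have $u(0)^2\le2u(x)^2+2|x|\mathcal M(u_1)$. Averaging over a small annulus gives $u(0)^2\le\eps'\mathcal M(u_1)+C_{\eps'}\int_{B_1}|x|^2u^2$ for any $\eps'>0$. For large $\kappa$ the left side therefore controls $\mathcal M(u_1)+u(0)^2$, which suffices.
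\end{proof}

We also record the standard Caccioppoli inequality.

\begin{lemma}\label{lem:cacc}
Let $\zeta\in C_c^\infty$ be real, $\zeta_r=\zeta(\cdot/r)$ and $\eps>0$. If $\mathcal V\in L^1_{loc}$ and $u\in H^2_{loc}$ are real and $(\Delta^2+\mathcal V)u=0$ near $\supp\zeta_r$, then
$$
(1-\eps)\|\Delta(\zeta_r^2u)\|^2+\int\mathcal V\zeta_r^4u^2\le C_{\zeta,\eps}\,r^{-4}\int_{\supp\zeta_r}u^2.
$$
\end{lemma}

\begin{proof}
Scale to $r=1$ and test the equation with $\zeta^4u$. With $F=[\Delta,\zeta^2]u$,
$$
\Delta u\,\Delta(\zeta^4u)=\big(\Delta(\zeta^2u)-F\big)\big(\Delta(\zeta^2u)+F+8|\nabla\zeta|^2u\big).
$$
The identity $\|\zeta\nabla u\|^2=\int u(F-\Delta(\zeta^2u))+\frac12\int u^2\Delta(\zeta^2)$ gives $\|F\|^2\le\eps\|\Delta(\zeta^2u)\|^2+C_\eps\int_{\supp\zeta}u^2$, and the claim follows.
\end{proof}

Let $W$ be as in Theorem~\ref{thm:main}, with the hypotheses valid for $|x|\ge r_0\ge1$. Take a radial nonincreasing $w_0\in C_c^\infty$ equal to $8r_0^2-|x|^2$ on $B_{2r_0}$. From now on we replace $W$ by $(1-\chi(x/r_0))W+Cw_0$ and absorb the difference into $U$. Given $\kappa$, for large $C$ we have on all of $\R^3$
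\begin{align*}
W&\ge\kappa|x|^2\one_{B_1}-a|x|^{-4}\one_{|x|>1},\\
-x\cdot\nabla W&\ge\kappa|x|^2\one_{B_1}-b|x|^{-4}\one_{|x|>1}+\mu|W|\one_{\{w_0=0\}}.
\end{align*}
Set $L=\Delta^2+W$ and $\omega=|W|+\la x\ra^{-4}$. Lemma~\ref{lem:rellich} with $r=\infty$, used with the constants $a$ and $b/4$, yields
\begin{equation}\label{eq:forms}
(Lu,u)\approx\|\Delta u\|^2+\|\omega^{1/2}u\|^2,\qquad i[L,A]=4\Delta^2-x\cdot\nabla W\ge cL.
\end{equation}
By \eqref{eq:W1}, $|\partial^\alpha W|\les\la x\ra^{-|\alpha|}\omega$. In particular $\omega(x)\approx\omega(x')$ when $\la x\ra\approx\la x'\ra$. By \eqref{eq:W2}, the function $|x|^\mu(W+|x|^{-4})\approx|x|^\mu\omega$ is nonincreasing along rays for large $|x|$. Hence
\begin{equation}\label{eq:mono}
\la x'\ra^\mu\omega(x')\les\la x\ra^\mu\omega(x),\qquad|x|\le|x'|.
\end{equation}

The kernel of $G_\lambda=(L+\lambda^4)^{-1}$ is real, symmetric and continuous, and
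\begin{equation}\label{eq:green}
|G_\lambda(x,y)|\les n(x,y).
\end{equation}
Indeed, let $u=G_\lambda\delta_y\in H^2$ and $M=\sup\la x\ra^{-s}|u(x)|$. Test $(L+\lambda^4)u=\delta_y$ with $\Omega u$, taking $r=\la x\ra$ in Lemma~\ref{lem:rellich}. This gives
$$
\la x\ra^{-1}u(x)^2\les\Omega(y)|u(y)|\les\la x\ra^{2s-1}\la y\ra^{1-s}M.
$$
Thus $M\les\la y\ra^{1-s}$, and \eqref{eq:green} follows by symmetry.

We now rescale the energy $\lambda^4$ to one. Let
$$
W_\lambda=\lambda^{-4}W(\cdot/\lambda),\quad\omega_\lambda=\lambda^{-4}\omega(\cdot/\lambda),\quad L_\lambda=\Delta^2+W_\lambda,\quad\cG=(L_\lambda+1)^{-1}.
$$
Then \eqref{eq:forms} holds for $L_\lambda$ and $\omega_\lambda$ with the same constants, and $|\partial^\alpha W_\lambda|\les|x|^{-|\alpha|}\omega_\lambda$. Let $\cQ$ be the form domain, with norm $\|u\|_{H^2}+\|\omega_\lambda^{1/2}u\|$. There is a radius $r_\lambda\ge1$ such that
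\begin{equation}\label{eq:turn}
\omega_\lambda(x)\les(r_\lambda/|x|)^\mu\ \text{ for }|x|\ge r_\lambda,\qquad(r_\lambda/\la x\ra)^\mu\les1+\omega_\lambda(x)\ \text{ for all }x.
\end{equation}
For $\lambda\ge1$ take $r_\lambda=1$. For $\lambda<1$ we have $\omega_\lambda\gtrsim1$ on the unit sphere, so we can choose $r_\lambda$ with $\omega_\lambda\approx1$ on $|x|=r_\lambda$. In both cases \eqref{eq:turn} follows from \eqref{eq:mono}. Put
$$
m(y)=\min(1,\lambda+|y|)^s.
$$

\begin{lemma}\label{lem:loc}
Let $\phi\in C_c^\infty(\R)$. The following hold uniformly in $\lambda$, $y\in\R^3$ and $r\ge1$.
\begin{enumerate}[(a)]
\item Each iterated commutator of $\phi(L_\lambda)$ with $A$ is bounded, and $\|A^N\phi(L_\lambda)f\|\les\|\la x\ra^Nf\|$.
\item $\|\la\frac{x-y}r\ra^Ne^{-itL_\lambda}\phi(L_\lambda)f\|_\cQ\les\|\la\frac{x-y}r\ra^Nf\|$ for $|t|\le r$.
\item $\|\la x-y\ra^N\cG\delta_y\|+\|\la x-y\ra^N\phi(L_\lambda)\delta_y\|\les m(y)$.
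\item $\|\la x/\la y\ra\ra^N\phi(L_\lambda)\delta_y\|\les m(y)\min(1,\la y\ra/r_\lambda)^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation by $e^{ik\cdot x}e^{i\theta A}$ turns $L_\lambda$ into $e^{-4\theta}|D-k|^4+W_\lambda(e^\theta x)$. For $|k|,|\theta|\le1$ this is a smooth family of maps $\cQ\to\cQ^*$, with uniform bounds on each derivative. It is uniformly coercive after adding one. Hence the iterated commutators of $\cG$ with $A$ and the $x_j$ are uniformly bounded from $\cQ^*$ to $\cQ$.

Let $\mathcal C$ be the algebra of families of operators for which all such commutators are uniformly bounded on $L^2$. It contains $\cG$ and $D_j\cG$. If $T\in\mathcal C$ is self-adjoint, Duhamel's formula bounds the commutators of $e^{itT}$ of order $j$ by $C\la t\ra^j$. By Fourier inversion, $\mathcal C$ contains every smooth function of $\cG$, including $\phi(L_\lambda)$.

Since $A\cG=\sum x_jD_j\cG-\frac{3i}2\cG$, induction gives $A^N\cG^N=\sum_{|\alpha|\le N}T_\alpha x^\alpha$ with $T_\alpha\in\mathcal C$. Any power of $\cG$ can be factored out of $\phi(L_\lambda)$, so (a) follows. In (b), replace $L_\lambda$ in the exponent by $L_\lambda\wt\phi(L_\lambda)\in\mathcal C$, factor out $\cG$, and commute the polynomial weight to the right.

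For (c) it suffices to treat $u=\cG\delta_y$. The function $(x-y)^\alpha u$ is an iterated commutator of $\cG$ applied to $\delta_y\in\cQ^*$, so it is bounded in $\cQ$. This settles the case $\lambda+|y|\ge1$. Otherwise \eqref{eq:green} gives $|u|\les m(y)$ on $B_5$. Since $W_\lambda+1\ge0$ for $|x|>1$, Lemma~\ref{lem:cacc} gives $\|u\|_{H^2(2<|x|<4)}\les m(y)$. Now
$$
(1-\chi(x/2))u=-\cG[\Delta^2,\chi(x/2)]u,
$$
and the distribution to which $\cG$ is applied is supported in $\overline{B_4}$ and is $O(m(y))$ in $H^{-2}$. Commuting the weight proves (c).

Finally, \eqref{eq:turn} gives $\|g\|_{\cQ^*}\les r_\lambda^{-\mu/2}\|\la x\ra^{\mu/2}g\|$. Therefore
$$
\|\la x/r\ra^N\cG g\|\les(r/r_\lambda)^{\mu/2}\|\la x/r\ra^{N+2}g\|.
$$
If $r=\la y\ra\le r_\lambda$, factor at least $6/\mu$ powers of $\cG$ out of $\phi(L_\lambda)$ and use (c) to obtain (d). If $\la y\ra>r_\lambda$, then (d) follows directly from (c).
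\end{proof}

\section{The Reference Evolution}\label{sec:evol}

Fix $\nu=\frac1{200}$ and an exponent $\gamma$ with $\frac34+\frac s2<\gamma<\min(2s,\frac32)$. Such a $\gamma$ exists because $\frac12<s\le1$. This section is devoted to the following estimates.

\begin{prop}\label{prop:L}
The kernel $K(t,x,y)$ of $e^{-itL}\phi(L/\lambda^4)$ satisfies
\begin{align}
|K(t,x,y)|&\les\lambda^{3+2s}\la\lambda^4t\ra^{-\gamma}\la x\ra^s\la y\ra^s,\label{eq:K1}\\
\int_\R|K(t,x,y)|\,dt&\les\la\lambda\ra^{-\nu}n(x,y).\label{eq:K2}
\end{align}
\end{prop}

We rely on the minimal velocity bound.

\begin{theorem}[{\cite[Theorem~1.1]{HSS}}]
Let $\mathcal H$ and $A$ be self-adjoint. Suppose that all iterated commutators of $g(\mathcal H)$ with $A$ are bounded for each $g\in C_c^\infty(\R)$. Suppose also that $\one_I(\mathcal H)i[\mathcal H,A]\one_I(\mathcal H)\ge\theta\one_I(\mathcal H)$ for an open interval $I$. Then for $g\in C_c^\infty(I)$, $0<\theta'<\theta$ and every $N$,
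$$
\|\one_{A<\alpha+\theta't}\,e^{-it\mathcal H}g(\mathcal H)\one_{A>\alpha}\|\les t^{-N},\qquad t\ge1,
$$
uniformly in $\alpha\in\R$.
\end{theorem}

By \eqref{eq:forms} and Lemma~\ref{lem:loc}(a), this applies to $\mathcal H=\bigoplus_\lambda L_\lambda$. It therefore holds for $L_\lambda$ uniformly in $\lambda$. Take $\theta'=2\vartheta$ and $\alpha=-\vartheta t$, and bound $\one_{A\le-\vartheta t}\wt\phi(L_\lambda)f$ by Lemma~\ref{lem:loc}(a). We obtain $\vartheta>0$, depending on $\phi$, with
\begin{equation}\label{eq:escape}
\|\one_{A\le\vartheta t}\,e^{-itL_\lambda}\phi(L_\lambda)f\|\les t^{-N}\|\la x\ra^Nf\|,\qquad t\ge1.
\end{equation}

\begin{lemma}\label{lem:disp}
For each small $\eps>0$ there is an $N$ such that, for all $Y\ge r_\lambda$,
$$
\|e^{-itL_\lambda}\phi(L_\lambda)f\|_\infty\les Y^{\frac32}\la t\ra^{-\frac32+2\eps}\|\la x/Y\ra^Nf\|.
$$
\end{lemma}

\begin{proof}
Normalize $\|\la x/Y\ra^Nf\|=1$ and let $u(t)=e^{-itL_\lambda}\phi(L_\lambda)f$. We estimate $u(T)$ for $T>0$, since negative times follow by conjugation. As $\|u\|_\infty\les\|u\|_{H^2}\les1$, we may assume that $T$ is large and that $t_0:=YT^\eps\le T$.

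Let $\rho=T^{\eps'}$, where $0<\eps'\ll\eps$ is chosen below. We write $X\lessapprox X'$ if $X\les\rho^CX'$ with $C$ independent of $\eps'$ and $N$. A quantity is \emph{negligible} if it is $O(T^{-M})$ for any prescribed $M$, once $N$ is large in terms of $M,\eps,\eps'$. Throughout, $t_0\le t\le T$.

\emph{Step 1: localization.} By \eqref{eq:escape} and Lemma~\ref{lem:loc}(b), $\one_{A\le\vartheta t}u$ and $\one_{|x|\ge\rho t}u$ are negligible in $L^2$. Lemma~\ref{lem:loc}(a) and the Leibniz rule give
$$
\|A^N\wt\phi(L_\lambda)\one_{|x|\le8t/\rho}\|+\|A^N\chi(x/\rho t)\chi(\rho^2D)\|\les(t/\rho)^N.
$$
Applying the adjoint bounds to $\one_{A>\vartheta t}u$, we see that $\one_{|x|\le8t/\rho}u$ and $\chi(\rho^2D)u$ are negligible too. The same statements hold for $L_\lambda u$.

On $|x|\ge t/\rho\ge r_\lambda$ the derivatives of $W_\lambda$ are uniformly bounded. Since $\|L_\lambda^ju\|\les1$ for each $j$, interior elliptic regularity bounds $u$ in every $H^k(|x|>3t/2\rho)$. Define
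$$
\chi_t=1-\chi(\rho x/2t),\qquad p(\xi)=|\xi|^4\chi(\xi/\rho),\qquad w_t(x/t)=W_\lambda(x)\chi_t(x)\chi(x/\rho t).
$$
Then $(\Delta^2-p(D))\chi_tu$ is negligible, and so is $[\Delta^2,\chi_t]u$ by interpolation. Modulo negligible terms in $L^2$,
$$
L_\lambda u\equiv\chi_tL_\lambda u\equiv(\Delta^2+W_\lambda)\chi_tu\equiv\big(p(D)+w_t(x/t)\big)u.
$$
Let $v$ solve $i\partial_tv=(p(D)+w_t(x/t))v$ with $v(t_0)=u(t_0)$. This flow is unitary, so $u(T)-v(T)$ is negligible in $L^2$.

Put $\beta(\xi)=\chi(4\xi/\rho)-\chi(\rho^2\xi)$. The function $(1-\beta(D))u(T)$ is negligible in $L^2$ and bounded in $H^2$, so it is negligible in $L^\infty$. By Bernstein's inequality, it remains to bound $\|\beta(D)v(T)\|_\infty$.

\emph{Step 2: the phase.} Let $h=T^{-\eps\mu}$. The function $w_t$ is supported in $\overline{B_{2\rho}}$, and $|\partial^\alpha w_t|\lessapprox h$ by \eqref{eq:turn}. Define $S_0=tp(\xi)$ and
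$$
S_{j+1}(t,\xi)=tp(\xi)+\int_{t_0}^tw_\tau\big(\nabla_\xi S_j(\tau,\xi)/\tau\big)\,d\tau.
$$
Induction and the chain rule give $|\partial_\xi^\alpha S_j|\lessapprox t$ and $|\partial_\xi^\alpha(S_{j+1}-S_j)|\lessapprox h^{j+1}t$. Fix $j\ge1/(\eps\mu)$ and let $S=S_j$. With $e=\partial_tS-p-w_t(\nabla S/t)$, we have
\begin{equation}\label{eq:phase}
|\partial_\xi^\alpha(S-tp)|\lessapprox ht,\qquad|\partial_\xi^\alpha e|\lessapprox h^{j+1}\le h/t.
\end{equation}
Only finitely many derivatives are used below. We fix $\eps'$ so small that every factor $\rho^C$ that occurs is at most $h^{-1/2}$.

\emph{Step 3: the profile.} Write $w_t(z)=\int\widehat w_t(\eta)e^{i\eta\cdot z}d\eta$, so that $\int|\widehat w_t|\la\eta\ra^4d\eta\lessapprox h$. The function $g=e^{iS}\widehat v$ solves $i\partial_tg=\mathcal Bg$, where $\mathcal B$ is the self-adjoint operator
$$
\mathcal Bg(\xi)=\int\widehat w_t(\eta)\big[\mathfrak a(\xi)g(\xi-\eta/t)-\mathfrak b(\xi)g(\xi)\big]d\eta-e(\xi)g(\xi),
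$$
with $\mathfrak a=e^{i(S(\xi)-S(\xi-\eta/t))}$ and $\mathfrak b=e^{i\eta\cdot\nabla S(\xi)/t}$. For $|\alpha|\le2$, Taylor's formula gives
$$
|\partial^\alpha\mathfrak a|\lessapprox\la\eta\ra^2,\qquad|\partial^\alpha(\mathfrak a-\mathfrak b)|\lessapprox\la\eta\ra^4/t.
$$
Also $\|g(\cdot-\eta/t)-g\|_{H^1}\le|\eta|t^{-1}\|g\|_{H^2}$. In $[\partial^\alpha,\mathcal B]g$ at most one derivative falls on $g$, so
$$
\|[\partial^\alpha,\mathcal B]g\|\lessapprox ht^{-1}\|g\|_{H^2},\qquad|\alpha|\le2.
$$
Since $h^{1/2}\log T\les1$, Gronwall's inequality and Lemma~\ref{lem:loc}(b) yield $\|g(T)\|_{H^2}\les\|g(t_0)\|_{H^2}\lessapprox t_0^2$. Consequently
$$
\|\mathcal F^{-1}g(T)\|_1\les\|g(T)\|^{\frac14}\|g(T)\|_{H^2}^{\frac34}\lessapprox t_0^{\frac32}.
$$

\emph{Step 4: stationary phase.} Split $\beta$ into dyadic pieces $|\xi|\approx2^l$, where $\rho^{-2}\les2^l\les\rho$, and rescale each piece to the unit annulus. By \eqref{eq:phase}, $S(T,\cdot)$ becomes $2^{4l}T(|\xi|^4+O(h^{1/2}))$, with the error measured in $C^{10}$. The Hessian of the bracket is uniformly positive definite. So the kernel of $\beta(D)e^{-iS(T,D)}$ is bounded by $C\sum_l2^{3l}(2^{4l}T)^{-3/2}\lessapprox T^{-3/2}$. Hence $\|\beta(D)v(T)\|_\infty\les h^{-1/2}(t_0/T)^{3/2}$, which proves the lemma.
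\end{proof}

Integrating Lemma~\ref{lem:disp} and the trivial bound in time gives slightly more than one power of $Y$. We need slightly less than one.

\begin{lemma}\label{lem:gain}
There is an $N$ such that, for $Y\ge r_\lambda$ and $\la x\ra\ge Y^{1/2}$,
$$
\int_\R|e^{-itL_\lambda}\phi(L_\lambda)f(x)|\,dt\les Y^{1-\nu}\|\la\cdot/Y\ra^Nf\|.
$$
\end{lemma}

\begin{proof}
Normalize the last norm to one. By Lemma~\ref{lem:disp} we may assume that $Y$, and hence $X=|x|$, is large. Let $k=\phi(L_\lambda)\delta_x$ and $k(t)=e^{-itL_\lambda}k$. We claim that
\begin{equation}\label{eq:diag}
|(k(t),k)|\les\la t\ra^{-\frac34}+\la t\ra^2X^{-\frac12}.
\end{equation}
By Lemma~\ref{lem:loc}, $\|k\|_\cQ+\|k\|_1\les1$ and $\|\la z-x\ra k(t)\|_{H^2_z}\les\la t\ra$. The last bound also holds for $L_\lambda k(t)$. Let $\zeta(z)=\chi(4(z-x)/X)$. On its support, $\omega_\lambda\approx\omega_\lambda(x)$.

If $\omega_\lambda(x)\ge X^{1/2}$, then $\|k\|^2\les\|\zeta k\|^2+X^{-2}\les X^{-1/2}$, which gives \eqref{eq:diag}. Otherwise $|W_\lambda(x)|\le X^{1/2}$, and $|W_\lambda(z)-W_\lambda(x)|\les X^{-1/2}|z-x|$ on $\supp\zeta$. Using also $(1-\zeta)W_\lambda k(t)=(1-\zeta)(L_\lambda-\Delta^2)k(t)$, we find
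$$
\|(W_\lambda-W_\lambda(x))k(t)\|_{H^{-2}}\les\la t\ra X^{-\frac12}.
$$
Duhamel's formula now gives $(k(t),k)=e^{-itW_\lambda(x)}(e^{-it\Delta^2}k,k)+O(\la t\ra^2X^{-1/2})$. The free dispersive estimate proves \eqref{eq:diag}.

The function to be integrated is $|(f,k(-t))|$. Let $I$ be an interval of length $\ell=Y^{1/12}\les X^{1/6}$. By \eqref{eq:diag}, a $TT^*$ argument and Schur's test,
$$
\int_I|(f,k(-t))|^2dt\les\ell^{\frac14}+\ell^3X^{-\frac12}\les\ell^{\frac14}.
$$
Take $T=Y^{65/64}$ and cover $[-T,T]$ by such intervals. By Cauchy--Schwarz, $|t|\le T$ contributes at most $CT\ell^{-3/8}=CY^{63/64}$. By Lemma~\ref{lem:disp}, $|t|>T$ contributes at most $CY^{3/2}T^{-1/2+2\eps}\le CY^{127/128+3\eps}$. Taking $\eps$ small finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:L}]
Let $\mathcal K$ be the kernel of $e^{-itL_\lambda}\phi(L_\lambda)$, so that $K(t,x,y)=\lambda^3\mathcal K(\lambda^4t,\lambda x,\lambda y)$. By symmetry assume $|y|\le|x|$. Put $Y=\max(r_\lambda,\la y\ra)$ and $f=\wt\phi(L_\lambda)\delta_y$. Lemma~\ref{lem:loc} gives
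$$
\|\la\cdot/Y\ra^Nf\|\les m(y)(\la y\ra/Y)^3,\qquad\|\wt\phi(L_\lambda)\delta_x\|_1\les m(x).
$$
Pairing $e^{-itL_\lambda}\phi(L_\lambda)f$ with $\wt\phi(L_\lambda)\delta_x$ and using Lemma~\ref{lem:disp}, we get
\begin{equation}\label{eq:Kscaled}
|\mathcal K|\les m(x)m(y)\min\big(1,\ \la y\ra^3Y^{-\frac32}\la t\ra^{-\frac32+2\eps}\big).
\end{equation}
Bound the minimum by its second entry raised to the power $\min(4s/3,1)$. For small $\eps$,
$$
|\mathcal K|\les m(x)m(y)\la y\ra^{2s}\la t\ra^{-\gamma}\les(\lambda+|x|)^s(\lambda+|y|)^s\la t\ra^{-\gamma},
$$
which is \eqref{eq:K1}. Next,
$$
\int|\mathcal K|\,dt\les m(x)m(y)\la y\ra^{1-\nu}\les\la\lambda\ra^{-\nu}(\lambda+|y|)^s(\lambda+|x|)^{1-s}.
$$
The first inequality follows from \eqref{eq:Kscaled} if $\la y\ra\le2Y^{1/2}$. Otherwise $m(x)=m(y)=1$, and it follows from Lemma~\ref{lem:gain}. For the second, use $s\ge1-s$ if $\lambda+|y|\le1$, and $\la\lambda\ra+\la y\ra\les\lambda+|y|$ if not. This proves \eqref{eq:K2}.
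\end{proof}

\section{Weighted bounds at low energy}\label{sec:low}

Our aim in this section is the following bound.

\begin{prop}\label{prop:low}
Under the hypotheses of Theorem~\ref{thm:main}, the kernel of $e^{-itH}\phi(H/\lambda^4)P_{ac}(H)$ satisfies \eqref{eq:K1} for all sufficiently small $\lambda$.
\end{prop}

The lemmas below are stated so that they also apply at positive energy. Let $R(z)=(L-z)^{-1}$. For a kernel depending on the energy we write
$$
\mE(E)=\int e^{itE}\check\mE(t)\,dt,\qquad|\mE|_1(x,y)=\int|\check\mE(t,x,y)|\,dt.
$$
Multiplication by $\phi(E/\lambda^4)$ is a convolution in $t$. Since $\gamma>1$, it preserves \eqref{eq:K1} and \eqref{eq:K2}.

\begin{lemma}\label{lem:res}
The kernel of $R(z)$ extends continuously from either half plane to symmetric kernels $R^\pm(E)$, $E>0$, and is $O(n)$ locally uniformly near $(0,\infty)$. If $\mE(E)=\phi(E/\lambda^4)(R^+(E)-G_\lambda)$, then $\check\mE$ satisfies \eqref{eq:K1} and \eqref{eq:K2}. Moreover $|G_\lambda|\les\la\lambda\ra^{-1}n$, and there is a kernel $G_0$ with $|G_\lambda-G_0|\les\lambda^{2s-1}\la x\ra^s\la y\ra^s$.
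\end{lemma}

\begin{proof}
For $\im z>0$ with $z/\lambda^4$ near $\supp\phi$, the spectral theorem gives
\begin{equation}\label{eq:split}
R(z)-G_\lambda=i\int_0^\infty e^{itz}e^{-itL}\wt\phi(L/\lambda^4)\,dt+\lambda^4G_\lambda\,\Xi(z/\lambda^4,L/\lambda^4)\,G_\lambda,
\end{equation}
where $\Xi(z,\ell)=(\ell+1)^2\big[\frac{1-\wt\phi(\ell)}{\ell-z}-\frac1{\ell+1}\big]$. This function and its $z$ derivatives are bounded for $\ell\ge0$ and $z$ near $\supp\phi$. The first term in \eqref{eq:split} is controlled by Proposition~\ref{prop:L}. By Lemma~\ref{lem:loc}(c), the kernel of the second term and its derivatives in $z/\lambda^4$ are bounded by a multiple of
$$
\lambda^4\|G_\lambda\delta_x\|\|G_\lambda\delta_y\|\les\lambda^{-1}m(\lambda x)m(\lambda y)\les\min\big(\lambda^{2s-1}\la x\ra^s\la y\ra^s,\ \la\lambda\ra^{-1}n\big).
$$
This proves the claims about $R(z)$ and $\mE$. The same bound holds for $G_{\lambda/2}-G_\lambda=\frac{15}{16}\lambda^4G_\lambda G_{\lambda/2}$, and summing over dyadic scales produces $G_0$. Finally, $|G_\lambda|\les\lambda^{-1}$ because $\cG:\cQ^*\to\cQ$ is uniformly bounded. We combine this with \eqref{eq:green}.
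\end{proof}

Let $\cX=L^{1,s}$ and $\cY=L^{\infty,s-1}$. A kernel that is $O(n)$ maps $\cX$ to $\cY$. We consider perturbations $\wt U=U+P$, where $P$ is the orthogonal projection onto a finite dimensional subspace of $\cX\cap L^2$ that is invariant under conjugation. By \eqref{eq:U}, there is a function $q\ge0$ with
$$
\|\wt Uu\|_\cX\le\int q|u|,\qquad\int q\la x\ra^{1-s}<\infty.
$$
For a kernel $k$, the norm of $\wt Uk$ on $\cX$ is at most $\|k\|_q:=\sup_y\la y\ra^{-s}\int q(x)|k(x,y)|\,dx$. By dominated convergence,
\begin{equation}\label{eq:small}
\big\|\min(n,\eta\la x\ra^s\la y\ra^s)\big\|_q\le\int q\min(\la x\ra^{1-s},\eta\la x\ra^s)\,dx\to0\quad\text{as }\eta\to0.
\end{equation}
Locally, \eqref{eq:split} gives $|R(z)-R(z')|\les\min(n,|z-z'|^{\gamma-1}\la x\ra^s\la y\ra^s)$. Thus $\wt UR(z)$ is norm continuous on $\cX$ up to either side of $(0,\infty)$.

\begin{lemma}\label{lem:shift}
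Let $R_*=R^+(E_0)$ if $E_0>0$, and $R_*=G_0$ if $E_0=0$. The space $\cN=R_*\ker_\cX(I+UR_*)$ is finite dimensional and consists of solutions of $H\psi=E_0\psi$ in $\cY$. Suppose that $\cN$ is contained in $\cX$ and is invariant under conjugation. Then $\cN$ consists of eigenfunctions of $H$. If $P$ is the orthogonal projection onto $\cN$, then $I+\wt UR_*$ is invertible on $\cX$.
\end{lemma}

\begin{proof}
For any $\wt U$ as above, the map $y\mapsto\la y\ra^{-s}\wt UR_*(\cdot,y)$ is continuous into $\cX$ by dominated convergence. It vanishes at infinity because $s>\frac12$. Its range is therefore precompact, and $\wt UR_*$ is compact. As $(L-E_0)R_*f=f$ in distributions, the first assertion follows.

If $\psi\in\cN\subset\cX\cap\cY\subset L^2$, then $\Delta^2\psi\in L^2+L^1\subset H^{-2}$. So $\psi\in H^2$ is an eigenfunction.

It remains to prove injectivity. Let $f=-\wt Uu$ with $u=R_*f$. For $\psi=R_*f_0\in\cN$, where $f_0=-U\psi$, symmetry gives $\la f,\psi\ra=\la u,f_0\ra=-\la Uu,\psi\ra$. Hence $\la Pu,\psi\ra=0$ for all $\psi\in\cN$, and $Pu=0$. Then $u\in\cN$, so $u=Pu=0$ and $f=0$.
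\end{proof}

Replacing $H$ by $H+P$ only shifts an eigenvalue. It does not change the absolutely continuous part of the operator.

\begin{lemma}\label{lem:neumann}
Let $R_*$ and $P$ be as in Lemma~\ref{lem:shift}, or let both be zero, and set $J=(I+\wt UR_*)^{-1}$. Suppose that $R^+(E)=R_*+\mE(E)$ near $\supp\phi(\cdot/\lambda^4)$, where $\mE$ is a symmetric kernel with compact support in $E$. Assume that $\check\mE$ satisfies \eqref{eq:K1} and that
$$
|\mE|_1\les n,\qquad\|J\|_{\cX\to\cX}\,\big\||\mE|_1\big\|_q\le\tfrac12.
$$
If $R_*$ is real or $\lambda=1$, then the kernel of $e^{-itH}\phi(H/\lambda^4)P_{ac}(H)$ satisfies \eqref{eq:K1}.
\end{lemma}

\begin{proof}
The operator $\Gamma=J\wt U:\cY\to\cX$ is symmetric for the bilinear pairing. Indeed, if $f=\Gamma u$ and $f'=\Gamma u'$, then
$$
\la f,u'\ra=\la\wt U(u-R_*f),u'-R_*f'\ra+\la f,R_*f'\ra.
$$
Each $\check\mE(t)$ maps $\cX$ to $\cY$, since $\mE=O(n)$ has compact support in $E$. By hypothesis,
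\begin{equation}\label{eq:contract}
\int\|\Gamma\check\mE(t)f\|_\cX\,dt\le\tfrac12\|f\|_\cX.
\end{equation}
Thus $I+\wt UR^+=J^{-1}(I+\Gamma\mE)$ is invertible at the energies in question. It follows that $\wt R(z)=(H+P-z)^{-1}=R(z)(I+\wt UR(z))^{-1}$ has continuous boundary values there as a form on $\cX$, and the spectrum of $H+P$ there is absolutely continuous. Using $I-\Gamma R_*=J$, we get
\begin{equation}\label{eq:series}
\la\wt R^+f,g\ra=\la R_*Jf,g\ra+\sum_{j\ge0}(-1)^j\la\mE(\Gamma\mE)^jJf,Jg\ra.
\end{equation}
The inverse Fourier transform of the $j$th pairing is
$$
\int_{t_0+\dots+t_j=t}\la\check\mE(t_0)\Gamma\check\mE(t_1)\cdots\Gamma\check\mE(t_j)Jf,Jg\ra.
$$
At least one index $i$ has $|t_i|\ge|t|/(j+1)$. On that region, use symmetry to write the integrand as
$$
\big\la\check\mE(t_i)\,\Gamma\check\mE(t_{i+1})\cdots\Gamma\check\mE(t_j)Jf,\ \Gamma\check\mE(t_{i-1})\cdots\Gamma\check\mE(t_0)Jg\big\ra.
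$$
Apply \eqref{eq:K1} to $\check\mE(t_i)$, and integrate the other $j$ variables using \eqref{eq:contract}. The total is at most
$$
C(j+1)^{1+\gamma}2^{-j}\lambda^{3+2s}\la\lambda^4t\ra^{-\gamma}\|f\|_\cX\|g\|_\cX,
$$
which is summable in $j$. For real $f,g\in\cX\cap L^2$, Stone's formula reads
$$
\la e^{-itH}\phi(H/\lambda^4)P_{ac}(H)f,g\ra=\frac1\pi\int e^{-itE}\phi(E/\lambda^4)\im\la\wt R^+(E)f,g\ra\,dE.
$$
The first term of \eqref{eq:series} does not contribute when $R_*$ is real. When $\lambda=1$ it contributes a rapidly decaying function of $t$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
The kernel $G_0$ is real, and the hypothesis at zero energy gives $\cN\subset\cX$. So Lemma~\ref{lem:shift} applies with $E_0=0$. Let $\mE(E)=\wt\phi(E/\lambda^4)(R^+(E)-G_0)$. By Lemma~\ref{lem:res}, $\check\mE$ satisfies \eqref{eq:K1} and
$$
|\mE|_1\les\min(n,\lambda^{2s-1}\la x\ra^s\la y\ra^s).
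$$
By \eqref{eq:small}, Lemma~\ref{lem:neumann} applies uniformly for small $\lambda$.
\end{proof}

\section{High Energy}\label{sec:high}

Away from the threshold we need no spectral assumption.

\begin{prop}\label{prop:high}
For any $\lambda_0>0$, the kernel of $e^{-itH}\phi(H/\lambda^4)P_{ac}(H)$ satisfies \eqref{eq:K1} uniformly for $\lambda\ge\lambda_0$.
\end{prop}

We first show that the obstructions at positive energy decay rapidly. This is a form of Agmon's bootstrap argument \cite{Agm}.

\begin{lemma}\label{lem:decay}
Let $E_0>0$, and let $f\in\cX$ satisfy $f=-Uu$ with $u=R^+(E_0)f$. Then $u=R^-(E_0)f$, and $|u|\les\la x\ra^{-N}$ for every $N$.
\end{lemma}

\begin{proof}
The form $\frac1{2i}(R^+(E_0)-R^-(E_0))$ is nonnegative on $\cX$. Its value at $f$ is $\im(u,f)=-\im\int U|u|^2=0$. By Cauchy--Schwarz, $R^+(E_0)f=R^-(E_0)f$.

We use the preceding sections with $\lambda=r_\lambda=1$. Take $\phi=1$ near $E_0$ and put $k_y=\phi(L)\delta_y$. The operator $Z=(1-\phi(L)^2)(L-E_0)^{-1}$ has the form $\cG+\cG F(\cG)\cG$ with $F$ smooth. By the proof of Lemma~\ref{lem:loc}, its kernel is $O(\la x-y\ra^{-N})$. We have $u(x)=Zf(x)+(\phi(L)u,k_x)$, and for either choice of sign,
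\begin{equation}\label{eq:twosigns}
\phi(L)u=\pm i\int\!\!\int_0^\infty e^{\pm itE_0}e^{\mp itL}k_y\,f(y)\,dt\,dy.
\end{equation}

Let $\Theta(\tau)=\pi^{-1/2}\int_{-\infty}^\tau e^{-\sigma^2}d\sigma$ and $k_x^\pm=\Theta(\pm A)k_x$, so that $k_x=k_x^++k_x^-$. The entire function $\Theta$ is bounded on horizontal strips. Hence the Mellin multipliers $\Theta(\pm A)$ are bounded on $L^2$ with weight $|z|^N$. They are then bounded with weight $\la z/r\ra^N$, and by duality with weight $\la z/r\ra^{-N}$, uniformly in $r$. With $X=|x|\ge2$, it follows that
\begin{equation}\label{eq:kpm}
\|\la z/X\ra^Nk_x^\pm\|\les1,\qquad\|\la z/r\ra^{-N}k_x^\pm\|\les(r/X)^N\quad(1\le r\le X).
\end{equation}
Use the upper sign of \eqref{eq:twosigns} against $k_x^-$ and the lower sign against $k_x^+$. Complex conjugation interchanges $k_x^+$ and $k_x^-$, so
$$
|u(x)|\le|Zf(x)|+2\int\mathcal T(x,y)|f(y)|\,dy,\qquad\mathcal T(x,y)=\int_0^\infty|(e^{-itL}k_y,k_x^-)|\,dt.
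$$

Fix $0<\eps<\frac14$. If $|y|\ge X^{1-2\eps}$, then Lemma~\ref{lem:gain}, applied to $k_x^-$ at the point $y$ with $Y=X$, gives $\mathcal T\les X^{1-\nu}$.

If $|y|<X^{1-2\eps}$, put $r=X^{1-\eps}$. For $t\le r$ the integrand is $O(X^{-\eps N})$ by Lemma~\ref{lem:loc}(b) and \eqref{eq:kpm}. For $t\ge r$ it is $O((\la y\ra/t)^N)$ by \eqref{eq:escape}, because $\|\one_{A>\vartheta t}\Theta(-A)\|\les t^{-N}$. Hence $\mathcal T\les X^{1-\eps N}$.

We conclude that for every $M$,
$$
|u(x)|\les X^{-M}+X^{1-\nu}\int_{|y|\ge X^{1-2\eps}}|U||u|\,dy.
$$
Suppose that $|u|\les\la y\ra^{-j}$ for some real $j\ge s-1$. This is true for $j=s-1$. By \eqref{eq:U}, the last integral is $O(X^{-(1-2\eps)(j+1)})$. Choosing $\eps$ small in terms of $j$ gives $|u|\les\la x\ra^{-j-\nu/2}$. Iteration completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
For large $\lambda$ take $R_*=0$, $P=0$ and $\mE=\wt\phi(E/\lambda^4)R^+(E)$. By Lemma~\ref{lem:res}, $\check\mE$ satisfies \eqref{eq:K1} and $|\mE|_1\les\lambda^{-\nu}n$. So Lemma~\ref{lem:neumann} applies uniformly.

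Finitely many $\lambda$ remain. By a partition of unity, it suffices to treat $\lambda=1$ with $\phi$ supported in a sufficiently small neighborhood of a given $E_0>0$. By Lemma~\ref{lem:decay}, the space $\cN$ at $E_0$ lies in $\cX$. It is invariant under conjugation because $R^+\bar f=\overline{R^-f}$. Thus Lemma~\ref{lem:shift} applies.

Let $F(E)=\phi_1(E)(R^+(E)-G_1)$, with a fixed cut-off $\phi_1$ equal to one near $E_0$, and set
$$
\mE(E)=\chi\big((E-E_0)/\eta\big)\big(F(E)-F(E_0)\big).
$$
For small $\eta$, we have $R^+(E)=R^+(E_0)+\mE(E)$ on $|E-E_0|<\eta$. Moreover
$$
\check\mE(t)=\int e^{-i(t-\tau)E_0}\,\eta\big[\check\chi(\eta(t-\tau))-\check\chi(\eta t)\big]\check F(\tau)\,d\tau.
$$
So $\check\mE$ satisfies \eqref{eq:K1} with a constant depending on $\eta$, while uniformly in $\eta$,
$$
|\mE|_1\les\int\min(1,\eta|\tau|)|\check F(\tau)|\,d\tau\les\min(n,\eta^{\gamma-1}\la x\ra^s\la y\ra^s).
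$$
By \eqref{eq:small}, Lemma~\ref{lem:neumann} applies once $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:rep} and \ref{thm:main}]
Choose $\phi$ with $\sum_\lambda\phi(E/\lambda^4)=1$ for $E>0$. The negative spectrum of $H$ is discrete. By Propositions~\ref{prop:low} and \ref{prop:high}, and since $4\gamma>3+2s$,
$$
\|e^{-itH}P_{ac}(H)\|_{L^{1,s}\to L^{\infty,-s}}\les\sum_\lambda\lambda^{3+2s}\la\lambda^4t\ra^{-\gamma}\les|t|^{-\frac34-\frac s2}.
$$
This proves Theorem~\ref{thm:main}. The case $a=0$ gives the first assertion of Theorem~\ref{thm:rep}.

Now suppose that $|x|^4W\to\infty$, and let $\psi$ be a bounded real solution of $H\psi=0$. Then $\psi\in H^2_{loc}$. Apply Lemma~\ref{lem:cacc} with $\zeta=1$ on $1\le|x|\le2$ and $\zeta$ supported in $\frac12<|x|<4$. The term containing $U$ is absorbed for large $r$, since
$$
\int|U|\zeta_r^4\psi^2\les\|\Delta(\zeta_r^2\psi)\|^2\ r\!\int_{|x|>r/2}|U|.
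$$
Thus $c_j=\int_{2^j<|x|<2^{j+1}}\psi^2$ satisfies $c_j\le\eps(c_{j-1}+c_j+c_{j+1})$ for any $\eps>0$ and all large $j$. Iterate this $\lfloor j/2\rfloor$ times and use $c_j\les8^j$. We get $c_j\les2^{-Nj}$ for every $N$. Hence $\psi\in L^{1,1}$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Optimality}\label{sec:sharp}

The first two parts of Theorem~\ref{thm:sharp} follow by comparing time decay with the growth of a zero energy solution.

\begin{lemma}\label{lem:lower}
Let $L$ be as in Section~\ref{sec:ref}, with $|W|\les\la x\ra^{-4}$. Then $L$ is purely absolutely continuous, and $L\psi=0$ has no nonzero solution in $\cY$.

Suppose that $\psi_0$ is smooth, with $\psi_0\ge|x|^{1/2}$ and $L\psi_0=0$ for large $|x|$. Then $L\psi=0$ has a solution with $\psi/\psi_0\to1$ at infinity. If $f\in C_c^\infty$, $\frac12<s'\le1$, and $M=\limsup_{t\to\infty}t^{3/4+s'/2}|(e^{-itL}f,f)|$ is finite, then
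$$
|\la\psi,f\ra|\les M^{\frac12}\limsup_{r\to\infty}r^{-s'}\sup_{B_r}|\psi|
$$
whenever the last upper limit is finite.
\end{lemma}

\begin{proof}
Absolute continuity follows from Lemma~\ref{lem:res} and \eqref{eq:forms}. If $\psi\in\cY$ is a real solution, then Lemma~\ref{lem:cacc} with $\zeta=\chi$ and small $\eps$, together with \eqref{eq:forms}, gives $\int_{B_r}\omega\psi^2\les r^{1-2s}\to0$. So $\psi=0$.

The required solution is $\psi=\psi_0-G_0L\psi_0=\psi_0+O(\la x\ra^{1-s})$. If $M<\infty$, the spectral measure of $f$ has a continuous density $d$, which vanishes for $E\le0$. Hence, as $E\to0^+$,
$$
d(E)\les\int\min(1,|tE|)\,|(e^{-itL}f,f)|\,dt\les(M+o(1))E^{\frac{s'}2-\frac14}.
$$
It follows that $\|(1+r^4L)^{-1}f\|^2\les(M+o(1))r^{-3-2s'}$ as $r\to\infty$. Interior elliptic estimates give $\|(1+r^4L)\chi(x/r)\psi\|\les r^{3/2}\sup_{B_{4r}}|\psi|$. For large $r$ the pairing of these two functions is $\la\psi,f\ra$, so Cauchy--Schwarz finishes the proof.
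\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
i) Take $H=L$ with tail $-a|x|^{-4}$, and $\psi_0=|x|^s$ for large $|x|$. Since $(s+1)s(s-1)(s-2)=a$, Lemma~\ref{lem:lower} applies with $s'=s$.

ii) Choose $\tau_j\to\infty$, at mutual distance at least five, such that $\varrho(r)\le2^{-j}r$ when $|\log r-\tau_j|\le2$. Let $g'(\tau)=\sum_{j\ge1}j^{-1}\chi(\tau-\tau_j)$. Then $g\to\infty$, while each derivative of $g$ tends to zero. For large $|x|$ put
$$
\psi_0=|x|e^{-g(\log|x|)},\qquad W=-\Delta^2\psi_0/\psi_0.
$$
The function $|x|^4W$ is a polynomial in $g',\dots,g''''$ with no constant term. So $W=o(|x|^{-4})$ satisfies \eqref{eq:W1} and \eqref{eq:W2}, and $\int\varrho(|x|)|W|\,dx\les1+\sum2^{-j}$. Let $H=L$ be the reference operator with this tail, constructed with any $0<a<\frac9{16}$. Since $\psi=o(|x|)$, Lemma~\ref{lem:lower} with $s'=1$ shows that $t^{5/4}(e^{-itH}f,f)$ is unbounded whenever $\la\psi,f\ra\ne0$.

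iii) Choose a smooth positive radial $W$ with $W(8x)=8^{-\beta}W(x)$ for $|x|\ge1$. Arrange that $W=1$ for $|x|\in[3,4]$ and $W=2$ for $|x|\in[1,2]\cup[5,6]$. Let $U$ be a small radial $C^2$ function supported in $1\le|x|\le2$. Then $H>0$, and Mourre's theorem \cite{Mou}, with conjugate operator $A$, shows that $H$ has no singular continuous spectrum.

We first choose $U$ so that $H$ has no radial eigenfunction. Such an eigenfunction has the form $y(r)/r$, where $y\in L^2(0,\infty)$ and
$$
y''''+Vy=Ey,\qquad y(0)=y''(0)=0,\qquad E>0.
$$
Since $W\to0$ and $W'\in L^1$, Levinson's theorem \cite[Chapter~3, Theorem~8.1]{CL} shows that the square integrable solutions of the differential equation form a line. This line corresponds to the only characteristic root with negative real part, so it depends smoothly on $E$. Choose a smooth generator $y$, independent of $U$ for $r\ge2$, and set $\mathcal F(U,E)=(y(0),y''(0))$.

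Variation of parameters gives $\partial_U\mathcal F\cdot\dot U=\int\dot U\,y\,(y_1,y_2)\,dr$, with linearly independent solutions $y_1,y_2$. The zeros of $y$ are isolated, so this derivative maps onto $\R^2$. By the parametric transversality theorem \cite{AR}, zero is a regular value of $\mathcal F(U,\cdot):(0,\infty)\to\R^2$ for a dense set of $U$. For dimensional reasons it is then not attained. Fix such a $U$. Every radial function now lies in the range of $P_{ac}(H)$.

Let $\rho_j=8^j$, and let $u_j$ be a normalized lowest radial eigenfunction of $H$ on $\rho_j<|x|<6\rho_j$ with clamped boundary conditions. Its eigenvalue satisfies $0<E_j\le\rho_j^{-\beta}+C\rho_j^{-4}$. For large $j$ we have $V-E_j\ge\frac12\rho_j^{-\beta}$ on the two shells where $W=2\rho_j^{-\beta}$. Each application of Lemma~\ref{lem:cacc} on a slightly smaller shell gains a factor $\rho_j^{\beta-4}$ in the squared $L^2$ norm. By elliptic regularity, $u_j$ is then $O(\rho_j^{-M})$ in $H^4$ on the middle thirds of these shells, for every $M$.

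Cutting off there produces radial functions $f_j$ with
$$
\|f_j\|\to1,\qquad\|f_j\|_{L^{1,N}}\les\rho_j^{N+\frac32},\qquad\|(H-E_j)f_j\|\les\rho_j^{-M}.
$$
Thus $|(e^{-itH}P_{ac}(H)f_j,f_j)|\ge\frac12$ at $t=\rho_j^{M-1}$ for large $j$. This rules out an $O(t^{-\eps})$ bound once $\eps(M-1)>2N+3$.
\end{proof}

\end{document}
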